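\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}

\title{Counting Hadamard matrices via biased corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elementary linear algebra shows that there are at most $2^{\binom{n+1}{2}}$
Hadamard matrices of order $n$. Ferber, Jain and Zhao improved this to
$2^{(1-c)n^2/2}$, for an absolute constant $c>0$, by developing
anti-concentration inequalities for sums of vectors. In this note, we give a
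short proof of their theorem which uses no such inequality. We observe that (i)
the elementary bound is unchanged if the top left quarter of the matrix is chosen
first, and (ii) after a permutation of the columns, this quarter has a bias which
Hoeffding's inequality shows to be rare. The proof gives $c=1/3000$.
\end{abstract}

\section{Introduction}

\subsection{The number of Hadamard matrices}

Call a vector or a matrix with entries in $\{\pm1\}$ a \emph{sign vector} or a
\emph{sign matrix}. An $n\times n$ sign matrix $M$ is a \emph{Hadamard matrix} if
$MM^T=nI_n$. These matrices are the cases of equality in Hadamard's determinant
inequality \cite{Had}. Their order must be $1$, $2$ or a multiple of $4$, and the
Hadamard conjecture \cite{Pal} predicts that every multiple of $4$ occurs; see
\cite{EKLO} for a recent account of the known constructions.

We are concerned with upper bounds on the number $H(n)$ of Hadamard matrices of
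order $n$. The bound $H(n)\le 2^{\binom{n+1}{2}}$, recorded by de Launey and Levin
\cite{dLL}, follows by choosing one row at a time. For matrices with far fewer
rows than columns, asymptotic formulas are available \cite{dLL,Dav}, but they do
not reach the square case. There, the leading term of the exponent was first
lowered by Ferber, Jain and Zhao.

\begin{theorem}[Ferber--Jain--Zhao, {\cite[Theorem 1.2]{FJZ}}]\label{thm:FJZ}
For some absolute constant $c_H>0$, every sufficiently large multiple $n$ of $4$
satisfies $H(n)\le 2^{(1-c_H)n^2/2}$.
\end{theorem}

We are not aware of any other proof of this theorem. Our purpose is to give an
elementary one, in the following explicit form.

\begin{theorem}\label{thm:main}
For every positive multiple $n$ of $4$,
\[
H(n)\le n!\cdot e^{-n^2/8192}\cdot 2^{\binom{n+1}{2}}.
\]
In particular, Theorem~\ref{thm:FJZ} holds with $c_H=1/3000$.
\end{theorem}

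\begin{remark}
Neither proof is optimized; the parameters chosen in \cite{FJZ} give
$c_H\approx 4\cdot10^{-10}$. Both bounds are far from the estimate
$H(n)=2^{O(n\log n)}$ conjectured there.
\end{remark}

\subsection{The approach}

The bound $2^{\binom{n+1}{2}}$ rests on an observation of Odlyzko
(Lemma~\ref{lem:odlyzko} below): once $k$ rows are known, there are at most
$2^{n-k}$ candidates for the next. Ferber, Jain and Zhao improve this estimate for
a linear number of values of $k$. They use the Cauchy--Binet formula and a greedy
procedure to find many disjoint submatrices of large rank in the first $k$ rows.
They then apply a new inequality of Hal\'asz type, which they derive from Fourier
inversion, H\"older's inequality and a tensorized Erd\H{o}s--Littlewood--Offord
inequality.

We do not improve Odlyzko's estimate at any step. Instead, we change the order in
which the entries are chosen. Let $m=n/2$, and call the top left $m\times m$
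submatrix the \emph{corner}. Odlyzko's estimate shows that each corner has at most
$2^{m(m+1)}$ completions. Since
\begin{equation}\label{eq:split}
2^{m^2}\cdot 2^{m(m+1)}=2^{\binom{n+1}{2}},
\end{equation}
we recover the elementary bound even if we allow all $2^{m^2}$ sign matrices as
corners. Thus, any saving on the number of corners is a saving on $H(n)$.

The saving comes from a negative correlation. Two orthogonal rows agree in exactly
half of their positions, so if they agree in one random column, they are slightly
less likely to agree in another. Hence, on average, the product of the four
entries of a $2\times2$ submatrix is negative. A suitable sum of such products is
a \emph{linear} function of one block of the corner, and Hoeffding's inequality
shows that only an $e^{-\Omega(n^2)}$ fraction of all corners make it this
negative.

\subsection{Related work}

The ingredients of the proof are classical. Lemma~\ref{lem:gram} is the
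row-by-row count of \cite[Section 1.1.1]{FJZ}, adapted to a possibly singular Gram
matrix. Sums over $2\times 2$ submatrices are signed counts of four-cycles, the
standard test of quasirandomness \cite{CGW}. Jiang \cite{Jia} and Jiang and Ma
\cite{JM} showed that large corners of a random orthogonal matrix can be
distinguished from matrices of independent Gaussians, and our identity
\eqref{eq:corr} is the analogue, with the same derivation, of the moment formula
in \cite[Lemma 2.3(c)]{JM}. That randomly permuted and signed Hadamard matrices
can imitate random unitary ones is known from Anderson and Farrell \cite{AF}.
Paying a factor of $n!$ to put a matrix in a convenient order is a device that
Deneanu and Vu \cite{DV} used to count normal sign matrices. What appears to be
new here is the use of the four-cycle bias together with \eqref{eq:split}.

Our argument bypasses the Hal\'asz-type inequalities of \cite{FJZ} and does not
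reprove them. Nor do we consider their second application, to normal sign
matrices, for which the sharp exponent has since been obtained by Young
\cite{You}.

\section{Tools}

For real matrices of the same shape, let
$\langle X,Y\rangle:=\sum_{i,j}X_{ij}Y_{ij}$ and
$\|X\|_{\HS}:=\langle X,X\rangle^{1/2}$. We write $\|X\|$ for the operator norm,
and recall that $\|XYZ\|_{\HS}\le\|X\|\,\|Y\|_{\HS}\,\|Z\|$.

\subsection{Sign vectors with prescribed inner products}

\begin{lemma}[Odlyzko, \cite{Odl}]\label{lem:odlyzko}
An affine subspace of $\R^N$ of dimension $d$ contains at most $2^d$ sign vectors.
\end{lemma}

\begin{proof}
Some $d$ of the $N$ coordinates determine a point of the subspace.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $V\subseteq\R^N$ be a linear subspace of dimension $m$, and let $G$ be an
$m\times m$ matrix. At most $2^{m(m+1)/2}$ sequences $v_1,\dots,v_m$ of sign
vectors in $V$ satisfy $\langle v_i,v_j\rangle=G_{ij}$ for all $i,j$.
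\end{lemma}

\begin{proof}
Since $\|\sum_i u_iv_i\|_2^2=u^TGu$, all such sequences satisfy the same linear
relations. So there is a set $I$ of indices, depending only on $G$, such that the
vectors $(v_i)_{i\in I}$ are linearly independent and determine the others. Choose
these vectors one at a time. After $k$ of them have been chosen, the next has
prescribed inner products with $k$ independent vectors of $V$, and so lies in an
affine subspace of dimension $m-k$. By Lemma~\ref{lem:odlyzko}, the number of
sequences is at most $\prod_{k=0}^{m-1}2^{m-k}$.
\end{proof}

\subsection{Concentration}

\begin{lemma}[Hoeffding, \cite{Hoe}]\label{lem:hoeffding}
Let $\sigma,t>0$, let $w\in\R^N$ satisfy $\|w\|_2\le\sigma$, and let $x$ be
uniform on $\{\pm1\}^N$. Then
$\Pr[\langle x,w\rangle\le -t]\le e^{-t^2/(2\sigma^2)}$.
\end{lemma}

\begin{proof}
We have $\E e^{-\lambda\langle x,w\rangle}=\prod_i\cosh(\lambda w_i)\le
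e^{\lambda^2\sigma^2/2}$. Apply Markov's inequality with $\lambda=t/\sigma^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Throughout, $n=2m=4q$. We first count the completions of a given corner.

\begin{proposition}\label{prop:completions}
Every $m\times m$ sign matrix $A$ is the corner of at most $2^{m(m+1)}$ Hadamard
matrices of order $n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:gram} twice. The $m\times m$ block $B$ to the right of $A$
has rows in $\R^m$ and satisfies $BB^T=nI_m-AA^T$, so there are at most
$2^{m(m+1)/2}$ choices for it. The last $m$ rows then have Gram matrix $nI_m$ and
lie in the $m$-dimensional orthogonal complement of the first $m$ rows, so there
are at most $2^{m(m+1)/2}$ choices for them.
\end{proof}

The next definition describes the corners that we need to count.

\begin{definition}\label{def:biased}
Split an $m\times m$ sign matrix into $q\times q$ blocks as
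$A=\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)$, and let
$W:=RP^TQ$. We call $A$ \emph{biased} if
\[
\|W\|_{\HS}\le nq\qquad\text{and}\qquad\langle S,W\rangle\le -q^4/n.
\]
\end{definition}

\begin{proposition}\label{prop:rare}
There are at most $2^{m^2}e^{-n^2/8192}$ biased matrices.
\end{proposition}

\begin{proof}
Fix $P,Q,R$, and hence $W$, with $\|W\|_{\HS}\le nq$. By
Lemma~\ref{lem:hoeffding} with $\sigma=nq$ and $t=q^4/n$, the fraction of sign
matrices $S$ for which $A$ is biased is at most $e^{-q^6/(2n^4)}=e^{-n^2/8192}$.
\end{proof}

\begin{proposition}\label{prop:permute}
The columns of any Hadamard matrix $M$ of order $n$ can be permuted so that its
corner is biased.
\end{proposition}

\begin{proof}
Let $X$ be obtained from $M$ by a uniformly random permutation of the columns, and
split its corner as in Definition~\ref{def:biased}. The blocks $Q$ and $R$ are
submatrices of $X$, so their operator norms are at most $\|X\|=\sqrt n$. Hence
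$\|W\|_{\HS}\le n\|P\|_{\HS}=nq$ always holds. Next,
\[
\langle S,W\rangle=\sum_{1\le i,j\le q}\ \sum_{q<k,l\le 2q}
X_{ij}X_{kj}X_{il}X_{kl}.
\]
Fix one of these $q^4$ terms, and put $z_a:=M_{ia}M_{ka}\in\{\pm1\}$ for
$1\le a\le n$. Since $i\ne k$, we have $\sum_a z_a=0$. Since $j\ne l$, the term
equals $z_az_b$ for a uniformly random pair $(a,b)$ of distinct indices. Therefore
\begin{equation}\label{eq:corr}
\E\left[X_{ij}X_{kj}X_{il}X_{kl}\right]
=\frac{\left(\sum_a z_a\right)^2-\sum_a z_a^2}{n(n-1)}=-\frac{1}{n-1}.
\end{equation}
Thus $\E\langle S,W\rangle=-q^4/(n-1)$, and some permutation gives
$\langle S,W\rangle\le -q^4/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:permute}, every Hadamard matrix is obtained by choosing a
biased corner, completing it, and permuting the columns. Hence,
\[
H(n)\le 2^{m^2}e^{-n^2/8192}\cdot 2^{m(m+1)}\cdot n!
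=n!\cdot e^{-n^2/8192}\cdot 2^{\binom{n+1}{2}},
\]
where the inequality uses Propositions~\ref{prop:rare} and~\ref{prop:completions},
and the equality is \eqref{eq:split}. The right-hand side is
$2^{(1-c)n^2/2+O(n\log n)}$ with $c=1/(4096\ln2)>1/3000$, which gives the second
assertion.
\end{proof}

\end{document}
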